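\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newtheorem{oprob}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Levi factors of connected algebraic groups:\\ rationality and complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field of positive characteristic, and let $X$ be an affine $k$-scheme of finite type. We construct a connected linear algebraic $k$-group $H$ with $k$-split unipotent radical whose Levi factors, up to conjugacy, are parametrized by $X$. The reductive quotient of $H$ can be any split reductive group other than a torus. Alternatively, $H$ can be taken in $GL_N$ with all its Levi factors $GL_N$-completely reducible. This determines which classes of fields occur as the fields over which a connected group has a Levi factor. In particular, McNinch's question on the separable descent of Levi factors has a negative answer for connected groups, even for extensions of degree prime to the characteristic. We also show that the Hasse principle fails for Levi factors of connected groups, and that the existence of a Levi factor over $\mathbb F_q(t)$ is undecidable.
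\end{abstract}

\section{Introduction}

Let $k$ be a field, with separable closure $k_s$ and algebraic closure $\bar k$. Let $G$ be a connected reductive $k$-group. We recall a notion of Serre~\cite{Serre}.

\begin{defn}
A subgroup $H$ of $G$ is \emph{$G$-completely reducible over $k$} (\emph{$G$-cr over $k$}) if every $k$-parabolic subgroup of $G$ containing $H$ has a $k$-Levi subgroup containing $H$.
\end{defn}

For $G=GL(V)$ this says that $V$ is a semisimple $H$-module. Bate, Martin and R\"ohrle~\cite{BMR} proved that a $k$-subgroup is $G$-cr over $k$ exactly when it is $G$-cr over $k_s$. Uchiyama~\cite{Uch} gave nonabelian examples in characteristic $2$ showing that $k_s$ cannot be replaced by $\bar k$. Both results concern the fields over which a Levi subgroup with a prescribed property can be found inside a parabolic subgroup. We study the same rationality problem with the parabolic subgroup replaced by an arbitrary connected group.

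\begin{defn}
Let $H$ be a linear algebraic $k$-group whose unipotent radical $R_u(H)$ is defined over $k$, and let $R$ be a commutative $k$-algebra. A \emph{Levi factor of $H$ over $R$} is a closed subgroup scheme of $H_R$ which maps isomorphically onto $(H/R_u(H))_R$.
\end{defn}

In characteristic $0$ a Levi factor over $k$ always exists~\cite{Mostow}. In characteristic $p$ there may be none even over $\bar k$; see~\cite[Sec.~A.6]{CGP} and~\cite{McN10}. McNinch~\cite{McN13},~\cite{McN25} asked:

\begin{qn}\label{question}
Suppose that $R_u(H)$ is defined and split over $k$, and that $H$ has a Levi factor over a finite separable extension of $k$. Does $H$ have a Levi factor over $k$?
\end{qn}

The answer is yes under various cohomological vanishing hypotheses~\cite[Thms.~1.6, 1.7]{McN25}. McNinch also gave negative examples, but all those known to us are disconnected. Harbater, Hartmann and McNinch~\cite{HHM} relate the question to local-global principles. Our main theorem shows that for connected groups every rationality behavior that can be described by polynomial equations does occur.

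\begin{thm}\label{main}
Let $k$ be a field of characteristic $p>0$. Let $M$ be a $k$-split connected reductive group which is not a torus. Let $X$ be an affine $k$-scheme of finite type. Then there is a connected linear algebraic $k$-group $H$ with the following properties.
\begin{enumerate}
\item The group $U:=R_u(H)$ is defined and split over $k$, it has nilpotency class at most $2$, and $H/U\cong M$.
\item For every commutative $k$-algebra $R$ there is a bijection, natural in $R$,
\[
\{\text{Levi factors of $H$ over $R$}\}/U(R)\;\cong\; X(R).
\]
\end{enumerate}
\end{thm}

The hypothesis on $M$ is needed: if $H/U$ is a torus, any maximal $k$-torus of $H$ is a Levi factor. In view of~\cite{BMR}, one might expect completely reducible Levi factors to behave better. They do not.

\begin{thm}\label{cr}
Let $k$ and $X$ be as in Theorem~\ref{main}, and let $M=SL_2\times SL_2$. Then $H$ can be chosen as a $k$-subgroup of some $G=GL(V)$ so that, for every field extension $K/k$, all Levi factors of $H$ over $K$ are $G$-cr over $K$. Moreover, they are all $G(K)$-conjugate to one fixed $k$-subgroup of $G$.
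\end{thm}

Together with a finiteness argument, Theorem~\ref{main} settles the rationality problem for Levi factors in general.

\begin{thm}\label{classes}
Let $k$ be a field of characteristic $p>0$, and let $\mathcal K$ be a class of field extensions of $k$. The following are equivalent.
\begin{enumerate}
\item There is a connected linear algebraic $k$-group $H$, with $R_u(H)$ defined and split over $k$, such that $\mathcal K$ consists of the fields over which $H$ has a Levi factor.
\item There is a $k$-scheme $X$ of finite type such that $\mathcal K$ consists of the fields $K$ with $X(K)\neq\emptyset$.
\end{enumerate}
\end{thm}

We record three consequences. The groups in them are connected and have split unipotent radical.

\begin{cor}\label{consequences}
\leavevmode
\begin{enumerate}
\item Let $\ell/k$ be a nontrivial finite extension in characteristic $p>0$. Then some $k$-group has a Levi factor over $\ell$ and none over $k$.
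\item Some group over $\mathbb F_q(t)$ has a Levi factor over every completion of $\mathbb F_q(t)$ and none over $\mathbb F_q(t)$.
\item No algorithm decides whether a given such group over $\mathbb F_q(t)$ has a Levi factor over $\mathbb F_q(t)$.
\end{enumerate}
\end{cor}

For $\ell/k$ separable, part (1) answers Question~\ref{question} negatively for connected groups. For $k=k_s$ nonperfect, it gives a counterpart in every characteristic of the phenomenon in~\cite{Uch}.

\begin{rem}\label{conflict}
Part (1) includes Galois extensions of degree prime to $p$. It therefore contradicts the statement, quoted in~\cite[Rem.~4.2]{HHM} from~\cite{McN13}, that Levi factors always descend away from the characteristic. That statement is correct when $U$ is commutative (Proposition~\ref{commutative-positive}). Example~\ref{quadratic} is a small counterexample which can be checked directly, and Remark~\ref{averaging} explains why averaging fails for it.
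\end{rem}

Our construction moves the idea of~\cite{Uch} up by one cohomological degree. There a subgroup acts non-separably on a unipotent radical: a vector fixed in the abelianization lifts to a fixed point only if it satisfies a nonlinear equation. Here a $1$-cocycle with values in a commutative quotient of $U$ lifts only if certain cup products vanish, and we arrange for these to be the equations of $X$. That cup products obstruct such lifting is classical. Universality statements of this kind go back to Mn\"ev~\cite{Mnev}; see also~\cite{KM} and~\cite{Vakil}. The nonzero cup product in Example~\ref{quadratic} is the first Friedlander--Suslin class~\cite{FS}.

We do not settle the centralizer problem posed in~\cite{Uch}, nor the strong form of Tits' center conjecture. Our examples also leave the following open.

\begin{oprob}
Does Question~\ref{question} have a positive answer if $H$ is connected and all its Levi factors over $\bar k$ are conjugate?
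\end{oprob}

The paper is arranged as follows. Section~2 fixes notation and lists the facts we quote. Section~3 contains the general construction and the finiteness argument. Theorems~\ref{main} and~\ref{classes} are proved in Section~4, and Theorem~\ref{cr} in Section~5. In Section~6 we prove Corollary~\ref{consequences} and treat commutative unipotent radicals.

\section{Preliminaries}

From now on $k$ has characteristic $p>0$. A $k$-group is a smooth affine $k$-group of finite type, and $R$ is a commutative $k$-algebra. Modules are rational and, apart from coordinate rings, finite dimensional. We regard a module also as a vector group. Our reference for representations is~\cite{Jantzen}.

If $M=H/R_u(H)$, Levi factors of $H$ over $R$ correspond bijectively to homomorphic sections $M_R\to H_R$ of the quotient map. We call these simply \emph{sections}.

Let $N$ be a $k$-group and $A$ an $N$-module. The cohomology $H^*(N,A)$ is computed by the Hochschild complex $k[N^i]\otimes A$. A $1$-cocycle is a morphism $x:N\to A$ with $x(gg')=x(g)+g\cdot x(g')$. Since $R$ is flat over $k$,
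\begin{equation}\label{basechange}
H^i(N_R,A\otimes R)=H^i(N,A)\otimes R.
\end{equation}
The sections of $A\rtimes N\to N$ over $R$ are given by the $1$-cocycles over $R$. Their $A\otimes R$-conjugacy classes form $H^1(N,A)\otimes R$.

Let $B\otimes A\to Z$ be a homomorphism of $N$-modules, written as a product. For $1$-cocycles $y:N\to B$ and $x:N\to A$, put
\[
(y\cup x)(g,g'):=y(g)\,\bigl(g\cdot x(g')\bigr).
\]
This is a normalized $2$-cocycle, and it induces the cup product $H^1(N,B)\otimes H^1(N,A)\to H^2(N,Z)$. If $A_i$ is an $N_i$-module for $i=1,2$, the cup product gives the K\"unneth isomorphism
\begin{equation}\label{kunneth}
H^*(N_1,A_1)\otimes H^*(N_2,A_2)\cong H^*(N_1\times N_2,A_1\otimes A_2).
\end{equation}

For a normalized $2$-cocycle $\omega:N\times N\to Z$, let $Z\times_\omega N$ be the variety $Z\times N$ with the group law
\[
(z,g)(z',g')=\bigl(z+g\cdot z'+\omega(g,g'),\,gg'\bigr).
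\]

\begin{lem}\label{lifting}
Let $N\to M$ be a homomorphism of $k$-groups, let $Z$ be an $M$-module, and let $\omega$ be a normalized $2$-cocycle of $N$ with values in $Z$. Let $s:M_R\to N_R$ be a section. Then $s$ lifts to a section $M_R\to (Z\times_\omega N)_R$ if and only if $s^*\omega$ is a coboundary. If $H^1(M,Z)=0$, any two lifts of $s$ are $Z\otimes R$-conjugate.
\end{lem}
\begin{proof}
The map $m\mapsto(z(m),s(m))$ is a homomorphism if and only if
\[
z(mm')-z(m)-m\cdot z(m')=(s^*\omega)(m,m').
\]
This gives the first claim, and shows that two lifts differ by a $1$-cocycle. Conjugation by $w\in Z\otimes R$ adds $w-m\cdot w$ to $z(m)$. Now use~\eqref{basechange}.
\end{proof}

Let $M$ be $k$-split and connected reductive. For a dominant weight $\lambda$, write $V(\lambda)$ for the Weyl module and $L(\lambda)$ for its unique simple quotient. We use the following facts.
\begin{enumerate}
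\item[(F1)] $L(\lambda)$ is absolutely simple~\cite[II.2.9]{Jantzen}.
\item[(F2)] $\Ext^1_M(L(\lambda),L(\lambda))=0$, and $\Ext^1_M(L(\lambda),L(\mu))\cong\Ext^1_M(L(\mu),L(\lambda))$~\cite[II.2.12]{Jantzen}.
\item[(F3)] Suppose that no weight of a module is greater than $\lambda$. Then a nonzero vector of weight $\lambda$ generates a quotient of $V(\lambda)$~\cite[II.2.13]{Jantzen}. The $\lambda$-weight space of $V(\lambda)$ is a line.
\item[(F4)] If $\mu<\lambda$, then $\Ext^1_M(L(\lambda),L(\mu))\cong\Hom_M(\rad V(\lambda),L(\mu))$~\cite[II.2.14]{Jantzen}.
\item[(F5)] Let $\pi$ be a finite set of dominant weights which contains every dominant weight below any of its members. Let $O_\pi(k[M])$ be the largest submodule of $k[M]$ whose composition factors have highest weights in $\pi$. Then $O_\pi(k[M])$ is finite dimensional~\cite{Donkin},~\cite[II.A]{Jantzen}.
\end{enumerate}

\section{General results}

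\subsection{Quadratic presentations}

\begin{lem}\label{presentation}
Let $X$ be an affine $k$-scheme of finite type. Then there are integers $r\geq n$ and scalars $c^s_{ij}\in k$, for $1\leq s\leq r$ and $0\leq i,j\leq n$, such that:
\begin{enumerate}
\item $X$ is isomorphic to the subscheme of $\Spec k[t_1,\dots,t_n]$ defined by the polynomials $f_s:=\sum_{i,j}c^s_{ij}t_it_j$, where $t_0:=1$;
\item for $s\leq n$ we have $c^s_{s0}=1$ and $c^s_{0s}=-1$, and all other $c^s_{ij}$ are zero.
\end{enumerate}
\end{lem}
\begin{proof}
Present $X$ by polynomials of degree at most $d$, with $d\geq1$. Introduce a variable $t_w$ for each nonconstant monomial $w$ of degree at most $d$. Impose $t_{ww'}=t_wt_{w'}$ whenever $ww'$ has degree at most $d$. The original equations become affine linear in the $t_w$. This presents $X$ by equations of degree at most $2$. The coefficients in (2) give $f_s=0$, so we may put these $n$ equations at the head of the list.
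\end{proof}

The equations in (2) are trivial for $X$. We shall use them in their bilinear form.

\subsection{The group attached to a pairing}

\begin{defn}
Let $M$ be a connected reductive $k$-group. A homomorphism of $M$-modules $B\otimes A\to Z$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $H^1(M,A)\neq0$ and $H^1(M,B)\neq0$;
\item[(A2)] the cup product $H^1(M,B)\otimes H^1(M,A)\to H^2(M,Z)$ is injective;
\item[(A3)] $H^1(M,Z)=0$.
\end{enumerate}
\end{defn}

Fix an admissible pairing, and $1$-cocycles $a:M\to A$ and $b:M\to B$ whose classes $[a]$ and $[b]$ are nonzero. Fix a presentation of $X$ as in Lemma~\ref{presentation}. Let
\[
N:=(A^n\times B^n)\rtimes M.
\]
It acts on $A$, $B$ and $Z$ through $M$. The coordinate maps $x_1,\dots,x_n:N\to A$ and $y_1,\dots,y_n:N\to B$ are $1$-cocycles. Let $x_0$ and $y_0$ be the pullbacks of $a$ and $b$ to $N$. Define
\begin{equation}\label{group}
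\omega_s:=\sum_{i,j=0}^n c^s_{ij}\;y_i\cup x_j,\qquad \omega:=(\omega_1,\dots,\omega_r),\qquad H:=Z^r\times_\omega N.
\end{equation}

\begin{prop}\label{construction}
The group $H$ has properties (1) and (2) of Theorem~\ref{main}.
\end{prop}
\begin{proof}
As a variety, $H$ is the product of $M$ and an affine space, so it is smooth and connected. Let $U$ be the kernel of $H\to M$. It is a central extension of the vector group $A^n\times B^n$ by the vector group $Z^r$. So $U$ is $k$-split unipotent of class at most $2$. Since $M$ is reductive, $U=R_u(H)$. This proves (1).

Up to conjugacy by $(A^n\times B^n)(R)$, a section of $N\to M$ over $R$ is the same as a family of classes
\[
\xi_1,\dots,\xi_n\in H^1(M,A)\otimes R,\qquad \zeta_1,\dots,\zeta_n\in H^1(M,B)\otimes R.
\]
The map $U(R)\to(A^n\times B^n)(R)$ is surjective. So by Lemma~\ref{lifting} and (A3), the $U(R)$-conjugacy classes of sections of $H\to M$ correspond bijectively to the families $(\xi,\zeta)$ for which the pullback of every $\omega_s$ is a coboundary. Put $\xi_0:=[a]$ and $\zeta_0:=[b]$. By (A2) and~\eqref{basechange}, this condition reads
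\begin{equation}\label{obstruction}
\sum_{i,j=0}^n c^s_{ij}\;\zeta_i\otimes\xi_j=0\quad\text{in } H^1(M,B)\otimes H^1(M,A)\otimes R\qquad(1\leq s\leq r).
\end{equation}

For $s\leq n$, equation~\eqref{obstruction} is $\zeta_s\otimes[a]=[b]\otimes\xi_s$. Choose linear forms $\phi$ on $H^1(M,A)$ and $\psi$ on $H^1(M,B)$ with $\phi([a])=\psi([b])=1$. Applying $1\otimes\phi$ gives $\zeta_s=\phi(\xi_s)[b]$. Applying $\psi\otimes1$ gives $\xi_s=\psi(\zeta_s)[a]$. So the first $n$ equations hold if and only if there are $t_1,\dots,t_n\in R$ with
\[
\xi_s=t_s[a],\qquad \zeta_s=t_s[b]\qquad(1\leq s\leq n),
\]
and the $t_s$ are then unique. The remaining equations become $f_s(t)\,[b]\otimes[a]=0$. Since $[b]\otimes[a]$ is a nonzero vector of a $k$-vector space, they say that $f_s(t)=0$, that is, $t\in X(R)$. Every step is natural in $R$. This proves (2).
\end{proof}

\begin{rem}\label{explicit}
The class attached to $t\in X(R)$ contains the section with $x_j=t_ja$, $y_i=t_ib$ and zero $Z^r$-component. Indeed, the pullback of $\omega_s$ is $f_s(t)\,b\cup a$, which vanishes identically.
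\end{rem}

\subsection{A scheme of Levi factors}

\begin{prop}\label{finite}
Let $H$ be a connected $k$-group such that $U=R_u(H)$ is defined over $k$. Then there is an affine $k$-scheme $Y$ of finite type such that, for every field extension $K/k$, the set $Y(K)$ is the set of Levi factors of $H$ over $K$.
\end{prop}
\begin{proof}
Let $M=H/U$, and embed $H$ as a closed subgroup of some $SL(V)$. Let $T$ be a maximal $k$-torus of $H$. It maps isomorphically onto a maximal torus $\bar T$ of $M$. Let $\pi$ be the set of dominant weights of $\bar T$ which lie below or equal some dominant weight of $T$ on $V$. This set is finite. By (F5), there is a finite dimensional subspace $D$ of $k[M]$ with $O_\pi(k_s[M])\subseteq D\otimes k_s$.

Let $s$ be a section over $K$, and let $\Omega$ be an algebraically closed field containing $K$ and $k_s$. Both $s(\bar T_\Omega)$ and $T_\Omega$ are maximal tori of $(TU)_\Omega$, so they are $U(\Omega)$-conjugate. Hence the weights of $\bar T$ acting on $V$ through $s$ are the weights of $T$ on $V$. So the matrix coefficients of $s$ lie in $O_\pi(\Omega[M])$.

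We have $O_\pi(\Omega[M])=O_\pi(k_s[M])\otimes\Omega$. Indeed, there is no nonzero homomorphism from $L(\lambda)$ to $k_s[M]/O_\pi(k_s[M])$ for $\lambda\in\pi$, and this remains true after extending scalars. Therefore the matrix coefficients of $s$ lie in $(D\otimes\Omega)\cap K[M]=D\otimes K$.

The affine space $D\otimes\End(V)$ parametrizes morphisms $M\to\End(V)$. Let $Y$ be the closed subscheme of those which factor through $H$, are multiplicative, and split the map $H\to M$. By the above, $Y(K)$ is the set of all sections over $K$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $M$ be $k$-split and connected reductive, and not a torus. By Proposition~\ref{construction}, it is enough to find one admissible pairing for $M$.

Let $\nu$ be the sum of the positive roots, and let $\lambda:=p\nu$. The module $L(\lambda)$ is the Frobenius twist of $L(\nu)$. By Weyl's dimension formula,
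\[
\dim L(\lambda)=\dim L(\nu)\leq\dim V(\nu)<\dim V(\lambda).
\]
So $\rad V(\lambda)\neq0$. In what follows $\lambda$ may be any dominant weight with this property. Let $P:=L(\lambda)$, and let $Q=L(\mu)$ be a simple quotient of $\rad V(\lambda)$. Then $\mu<\lambda$. Put
\[
A:=\Hom_k(P,Q),\qquad B:=\Hom_k(Q,P),\qquad Z:=\End_k(P).
\]

\begin{prop}\label{admissible}
Composition $B\otimes A\to Z$ is an admissible pairing.
\end{prop}
\begin{proof}
By (F4), $H^1(M,A)=\Ext^1_M(P,Q)\neq0$. By (F2), $H^1(M,B)\neq0$ and $H^1(M,Z)=0$. It remains to prove (A2).

Write an element of the kernel of the cup product as $\sum_{i=1}^d[b_i]\otimes[a_i]$, with the classes $[a_i]$ linearly independent. We show that every $[b_i]$ is zero. There is a morphism $z:M\to Z$ such that
\[
z(mm')=z(m)+m\cdot z(m')+\sum_i(b_i\cup a_i)(m,m').
\]
Let $\delta(m)$ denote the diagonal action of $m$ on $E:=P\oplus Q^d\oplus P$. The equation above and the cocycle identities say that
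\[
m\longmapsto
\begin{pmatrix}1&(b_1(m),\dots,b_d(m))&z(m)\\0&1&(a_1(m),\dots,a_d(m))^{\mathsf T}\\0&0&1\end{pmatrix}\delta(m)
\]
is a representation of $M$ on $E$. Let $E_1\subset E_2$ be the submodules given by the first summand and by the first two summands. Then $E_2$ is the extension of $Q^d$ by $P$ with classes $[b_i]$, and $E/E_1$ is the extension of $P$ by $Q^d$ with classes $[a_i]$.

All weights of $E$ are at most $\lambda$. Choose a vector $v$ of weight $\lambda$ outside $E_2$, and let $F$ be the submodule it generates. By (F3), the $\lambda$-weight space of $F$ is $kv$. The simple module $E_1$ contains a vector of weight $\lambda$ which is not in $kv$. So
\[
F\cap E_1=0.
\]

Let $\bar F$ be the image of $F$ in $E/E_1$. It maps onto $E/E_2=P$. Suppose that $\bar F\cap Q^d\neq Q^d$. By (F1), there is a nonzero $(c_1,\dots,c_d)\in k^d$ such that the corresponding map $Q^d\to Q$ kills $\bar F\cap Q^d$. The image of $\bar F$ then splits the pushout of $E/E_1$ along this map. So $\sum c_i[a_i]=0$, a contradiction. Hence $\bar F=E/E_1$.

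Thus $E=E_1\oplus F$, and so $E_2=E_1\oplus(F\cap E_2)$. The extension $E_2$ splits, and every $[b_i]$ is zero.
\end{proof}

Propositions~\ref{construction} and~\ref{admissible} prove Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{classes}]
Proposition~\ref{finite} shows that (1) implies (2). Conversely, replace $X$ by the disjoint union of the members of a finite affine open cover. This does not change the fields over which $X$ has a point. Now apply Theorem~\ref{main} with $M=SL_2$.
\end{proof}

\begin{example}\label{quadratic}
Let $M=SL_2$ and $\lambda=p$. Then $P=L(p)$ has dimension $2$, and $Q=L(p-2)$ has dimension $p-1$. For $b$ we may take the cocycle of the module of binary forms of degree $p$, in which the $p$-th powers span $P$. For $a$ we may take the cocycle of its dual. Let $\beta,\gamma\in k$. Take $n=1$ and $r=2$, write $x=x_1$ and $y=y_1$, and put
\[
\omega_1=y\cup a-b\cup x,\qquad \omega_2=y\cup x+\beta\,b\cup x+\gamma\,b\cup a.
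\]
The resulting connected group $H$ has dimension $4p+7$. It has a Levi factor over a field $K$ if and only if $t^2+\beta t+\gamma$ has a root in $K$.

If $p=2$, then $Q$ is trivial and $m=(m_{ij})$ acts on $P$ by the matrix $(m_{ij}^2)$. The cocycles are
\[
a(m)=(m_{21}m_{22},\;m_{11}m_{12}),\qquad b(m)=(m_{11}m_{12},\;m_{21}m_{22})^{\mathsf T}.
\]
With $\beta=\gamma=1$ we get a connected $\mathbb F_2$-group of dimension $15$ which has a Levi factor over $\mathbb F_4$ and none over $\mathbb F_2$.
\end{example}

\begin{rem}\label{averaging}
In Example~\ref{quadratic}, let $p$ be odd, $\beta=0$ and $\gamma=-c$, where $c\in k$ is not a square. Over $k(\sqrt c)$ there are exactly two classes of Levi factors, given by $t=\pm\sqrt c$ as in Remark~\ref{explicit}. The Galois group exchanges them. Their images in $N=H/Z^2$ can be averaged, and the average is the $k$-defined section $t=0$. This section does not lift to $H$, since its obstruction is $-c\,[b]\cup[a]\neq0$. So averaging cannot be iterated along a central series of $U$.

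Similarly, for $c=1$ the map
\[
(z_1,z_2,x,y,m)\longmapsto(-z_1,z_2,-x,-y,m)
\]
is an involutory automorphism of $H$ which exchanges the classes $t=1$ and $t=-1$. Thus $H$ has Levi factors, but none of them is stable under this group of order prime to $p$.
\end{rem}

\section{Proof of Theorem~\ref{cr}}

We begin with two simple $SL_2$-modules. Let $S:=L(p-1)$ and $S':=L(p+1)$. By Steinberg's tensor product theorem, $S'\cong L(1)\otimes L(p)$.

\begin{lem}\label{sl2}
\leavevmode
\begin{enumerate}
\item $\Ext^1_{SL_2}(S_1,S_2)=0$ for all $S_1,S_2\in\{S,S'\}$.
\item There are submodules $W\subset W'$ of $\Hom_k(S,S')$ such that $W'/W$ is the trivial module $k$. They satisfy $H^0(SL_2,W')=0$ and $H^1(SL_2,W)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The weight $p-1$ occurs once in $V(p+1)$, and it occurs in $L(1)\otimes L(p)$. So it does not occur in $\rad V(p+1)$. Now (1) follows from (F4) and (F2).

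The module $L(p-1)\otimes L(1)$ has highest weight $p$, so it has $L(p)$ as a composition factor. Hence $\Hom_k(S,S')\cong L(p-1)\otimes L(1)\otimes L(p)$ has $L(p)\otimes L(p)$ as a subquotient. Since $L(p)$ is self-dual, the trivial module is a composition factor. This gives $W\subset W'$. As $S\not\cong S'$, the module $W'$ has no nonzero fixed vector. So the extension $0\to W\to W'\to k\to0$ does not split.
\end{proof}

Let $M=SL_2\times SL_2$. Let $A$ be $W$ with the first factor of $M$ acting, and let $B$ be $W$ with the second factor acting. Let $Z:=A\otimes B$, with the pairing $y\otimes x\mapsto x\otimes y$.

\begin{lem}\label{product}
The pairing $B\otimes A\to Z$ is admissible.
\end{lem}
\begin{proof}
We have $H^1(SL_2,k)=0$ and $H^0(SL_2,W)=0$. By~\eqref{kunneth}, both $H^1(M,A)$ and $H^1(M,B)$ are identified with $H^1(SL_2,W)\neq0$. By~\eqref{kunneth} again, $H^1(M,Z)=0$, and the cup product embeds $H^1(M,B)\otimes H^1(M,A)$ in $H^2(M,Z)$.
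\end{proof}

Let $H$ be the group~\eqref{group} for this pairing. By Proposition~\ref{construction}, it has properties (1) and (2) of Theorem~\ref{main}. We now embed it in a general linear group. Consider the absolutely simple $M$-modules
\[
P_1:=S\otimes S,\qquad P_2:=S'\otimes S,\qquad P_3:=S'\otimes S'.
\]
Identify $x\in A$ with $x\otimes1:P_1\to P_2$, and $y\in B$ with $1\otimes y:P_2\to P_3$. Then $Z$ is a submodule of $\Hom_k(P_1,P_3)$, and the pairing is composition.

Let $E:=P_3^{\,r}\oplus P_2^{\,n+1}\oplus P_1$, with diagonal action $\delta$ of $M$. Write an element of $H$ as $h=(z_1,\dots,z_r,x_1,\dots,x_n,y_1,\dots,y_n,m)$, and put $x_0=a(m)$ and $y_0=b(m)$. Define
\[
\theta(h):=\begin{pmatrix}1&(Y_{sj})&(z_s)\\0&1&(x_j)\\0&0&1\end{pmatrix}\delta(m),
\qquad\text{where } Y_{sj}:=\sum_{i=0}^nc^s_{ij}\,y_i.
\]
Here $1\leq s\leq r$ and $0\leq j\leq n$. In $\theta(h)\theta(h')$, the entries of the unipotent factor are
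\[
x_j+m\cdot x_j',\qquad Y_{sj}+m\cdot Y_{sj}',\qquad z_s+m\cdot z_s'+\sum_jY_{sj}\,(m\cdot x_j').
\]
The last sum is $\omega_s$ evaluated at the images of $h$ and $h'$ in $N$. So $\theta$ is a homomorphism.

Let $V:=E\oplus k^2\oplus k^2$, where $H$ acts on the last two summands through the two factors of $M$. The action on these summands determines $m$. Then $\theta(h)$ determines the $x_j$ and the $z_s$. It also determines the $y_s$, because $Y_{s0}=y_s$ for $s\leq n$ by Lemma~\ref{presentation}(2). So $H$ is a closed subgroup of $G:=GL(V)$.

Let $K/k$ be a field extension, and let $M_K$ act on $E_K$ through a section. The composition factors of $E_K$ are those of $\delta$, and each is some $(P_i)_K$. By Lemma~\ref{sl2}(1), \eqref{kunneth} and~\eqref{basechange}, there are no nonsplit extensions among these modules. So $E_K$ is semisimple and isomorphic to $\delta_K$. Hence the corresponding Levi factor is $G$-cr over $K$, and it is $G(K)$-conjugate to the block diagonal copy of $M$ in $G$. This proves Theorem~\ref{cr}.

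\section{Related results}

We first deduce the consequences stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{consequences}]
For (1), apply Theorem~\ref{main} to $X=\Spec\ell$.

For (2), let $k=\mathbb F_q(t)$, and let $f\in\mathbb F_q[t]$ be monic and irreducible of degree $2$. Let $\ell_1:=\mathbb F_{q^2}(t)$. Let $\ell_2:=k(\sqrt f)$ if $q$ is odd, and let $\ell_2:=k(u)$ with $u^2+u=1/f$ if $q$ is even. Then $\ell_2/k$ is ramified exactly at the place $(f)$. Let $\ell_3$ be the third quadratic subfield of the biquadratic extension $\ell_1\ell_2/k$.

The place $(f)$ splits in $\ell_1$. Any other place is unramified in $\ell_1\ell_2$, so its decomposition group is cyclic, and it splits in some $\ell_i$. Hence $X:=\Spec(\ell_1\times\ell_2\times\ell_3)$ has a point over every completion of $k$ and none over $k$. Apply Theorem~\ref{main}.

For (3), the modules and cocycles of Section~5 can be chosen once and for all over $\mathbb F_p$. Lemma~\ref{presentation} and the formula for $\theta$ then turn a system of polynomial equations over $\mathbb F_q(t)$, effectively, into a connected subgroup of some $GL_N$. This subgroup has a Levi factor over $\mathbb F_q(t)$ if and only if the system has a solution there. The solvability of such systems is undecidable, by Pheidas~\cite{Pheidas} for odd $q$ and by Videla~\cite{Videla} for even $q$.
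\end{proof}

The unipotent radicals above have class at most $2$. For commutative radicals the averaging argument does work.

\begin{prop}\label{commutative-positive}
Let $H$ be a $k$-group such that $U=R_u(H)$ is commutative and defined over $k$. Let $\ell/k$ be a finite Galois extension of degree prime to $p$. If $H$ has a Levi factor over $\ell$, then it has one over $k$.
\end{prop}
\begin{proof}
The sections over $\ell$ form a torsor under the abelian group $C$ of $1$-cocycles $(H/U)_\ell\to U_\ell$, compatibly with the action of $\Gal(\ell/k)$. A power of $p$ annihilates $C$, so $H^1(\Gal(\ell/k),C)=0$. Thus some section is Galois invariant, and it descends to $k$.
\end{proof}

The condition on the degree cannot be dropped, even when $H$ is connected and $U$ is a vector group.

\begin{thm}\label{commutative-negative}
Let $c\in k$. There is a connected $k$-group $H$, with $R_u(H)$ isomorphic over $k$ to a power of $\mathbb G_a$, which has a Levi factor over a field $K$ if and only if $t^p-t=c$ has a solution in $K$.
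\end{thm}
\begin{proof}
Let $M$, $A$ and $B$ be as in Section~5. Let $a$ and $b$ be the cocycles given by the extension $W'$ of Lemma~\ref{sl2} for the two factors of $M$. Let $A^{(1)}$ be the Frobenius twist of $A$, and let $F:A\to A^{(1)}$ be the equivariant additive map which raises coordinates to the $p$-th power. The Frobenius twist of $W'$ has no nonzero fixed vector, since $F$ is bijective on $\bar k$-points. So $[Fa]\neq0$, and $[b]\cup[Fa]\neq0$ by~\eqref{kunneth}.

Let $N:=(A\times B)\rtimes M$, with coordinate cocycles $x$ and $y$. Define $2$-cocycles of $N$ with values in $Z_1:=A\otimes B$ and $Z_2:=A^{(1)}\otimes B$ by
\[
\omega_1:=y\cup a-b\cup x,\qquad \omega_2:=b\cup Fx-y\cup Fa-c\,b\cup Fa.
\]
Let $H:=(Z_1\times Z_2)\times_{(\omega_1,\omega_2)}N$. Since $a$ and $b$ vanish on $A\times B$, so do $\omega_1$ and $\omega_2$. Therefore $R_u(H)$ is the vector group $Z_1\times Z_2\times A\times B$.

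Consider a section of $N\to M$ over $K$, with classes $\xi$ and $\zeta$. As in the proof of Proposition~\ref{construction}, the pullback of $\omega_1$ is a coboundary if and only if $\xi=t[a]$ and $\zeta=t[b]$ for some $t\in K$. In that case the pullback of $Fx$ has class $t^p[Fa]$. So the pullback of $\omega_2$ has class $(t^p-t-c)\,[b]\cup[Fa]$. Lemma~\ref{lifting} completes the proof.
\end{proof}

\end{document}
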